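\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\Cond}{\operatorname{Cond}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[Preservation Under Reduced Products]{A Henkin Proof of the
Continuous Preservation Theorem for Reduced Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Goldbring and Keisler that the
continuous theories preserved under reduced products are those axiomatized
by conditional sentences. The proof is one application of compactness, with
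Henkin witnesses drawn from an independent family of functions. It also
yields the relative and interpolation forms of the theorem in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

A sentence that holds in every factor of a reduced product may fail in the
product when the filter is not an ultrafilter. In first order logic, the
sentences for which this never happens are, up to equivalence, the Horn
sentences. Keisler [Ke65] proved this from the continuum hypothesis, and
Galvin [Ga] removed that hypothesis by absoluteness.

Lopes [Lo] asked for a corresponding theorem about metric structures.
Goldbring and Keisler [GK] supplied one, and did so for all
\emph{general structures}, that is, $[0,1]$-valued structures with no metric
or continuity requirement. They showed that a theory is preserved under
reduced products exactly when it is equivalent to a set of
\emph{conditional sentences}. Their proof begins with a transfinite
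back-and-forth argument from [CK1966], which uses special models and an
instance of the generalized continuum hypothesis. That hypothesis is then
removed with the help of a translation into first order logic, the
Keisler--Shelah theorem, Galvin's theorem, and Shoenfield absoluteness.
Uncountable vocabularies are reached through pre-metric expansions and
Ghasemi's metric Feferman--Vaught theorem [Gh].

In this article we prove the full theorem, for arbitrary vocabularies,
using no model theory beyond compactness. What we show is that a structure
satisfying the conditional sentences true in a class $\cu K$ is
elementarily equivalent to a reduced product of members of $\cu K$.

Here is the plan. We fix the factors before the filter, and name every
element of their cartesian product by a constant. Given a structure $\cu N$,
we consider the theory of $\cu N$, together with Henkin axioms and the
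quantifier-free conditional clauses that hold in every factor. The Henkin
witnesses are taken from an independent family of functions, which allows
them to be quantified universally. The other constants can be quantified
existentially. So the satisfiability of a finite part of our theory comes
down to one conditional sentence, and that sentence holds in $\cu N$. The
filter is then read off from any model of the whole theory.

Several ingredients are borrowed. The method of witnesses is Henkin's [He].
The independent family is due to Engelking and Kar\l owicz [EK]. The idea of
using it in place of the continuum hypothesis, discarding a few functions
for each requirement, comes from Shelah's proof [Sh] of the isomorphism
theorem for ultrapowers. The definition of the filter in Lemma
\ref{l-filter} goes back to [Ke65] and [CK1966], and appears in Lemma 4.1 of
[GK]. All of these arguments are given in full below.

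The first order theorem already has proofs that avoid absoluteness.
Mansfield [Ma] gave one using Boolean-valued models, and, as we recall it,
Shelah's method applies to Horn sentences as well. Fronteau reports in
Section 1 of [Fr24] that the thesis [Fr23] contains a direct proof, and
states the theorem there in a stronger form, with an ultrapower of $\cu N$
isomorphic to a reduced product. We have not seen that thesis, and our claim
of novelty concerns the proof rather than the statements. The saving here
comes from asking only for elementary equivalence. No isomorphism,
saturated model, Boolean-valued model, or increasing chain of filters is
built, and the back-and-forth argument has finite length.

Section 2 fixes notation. Section 3 recalls reduced products and
conditional sentences, and proves the easy direction of the theorem. Section
4 contains the combinatorics, and Section 5 the Henkin construction. Section
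6 gives the versions for single sentences and for metric structures, and
affirmative answers to Questions 4.4 and 5.19 of [GK].

\section{Preliminaries}

Our conventions are those of [Ke] and [GK]. Fix a vocabulary $V$ of any
cardinality. A \emph{general structure} $\cu M$, or simply a structure, has a
non-empty universe $M$, interprets function and constant symbols as usual,
and interprets each $n$-ary predicate symbol by an arbitrary map
$M^n\to[0,1]$. There is no built-in equality. Formulas are formed from atomic
formulas, in countably many variables, by the quantifiers $\sup$ and $\inf$
and by connectives, which are the continuous maps $[0,1]^n\to[0,1]$. We put
$r\dotminus s=\max(r-s,0)$ and $r\dotplus s=\min(r+s,1)$. The notation
$\varphi(y)$ indicates a formula with at most one free variable.

A sentence $\sigma$ \emph{holds} in $\cu M$ if its value $\sigma^{\cu M}$ is
$0$, and \emph{fails} otherwise. A \emph{theory} is a set of sentences.
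Theories $T,U$ are \emph{equivalent} if they have the same models, and
\emph{$S$-equivalent} if $S\cup T$ and $S\cup U$ are equivalent. We write
$\cu M\equiv\cu N$ if every sentence has the same value in both structures,
and $\Th(\cu N)$ for the set of sentences that hold in $\cu N$. This set
contains $|\sigma-r|$ whenever $r=\sigma^{\cu N}$, so
$\cu M\models\Th(\cu N)$ implies $\cu M\equiv\cu N$.

\begin{fact}[Compactness; see {[Ke]}]
A theory has a model provided that each of its finite subsets has one.
\end{fact}

A formula is \emph{restricted} if its connectives are among $0$, $1$,
$\min$, $\max$, $\dotminus$, $\dotplus$, $\cdot/2$. These connectives
generate every dyadic rational in $[0,1]$. A vocabulary $W$ has at most
$|W|+\aleph_0$ restricted formulas, and at most $|W|+2^{\aleph_0}$ formulas
altogether.

\section{Reduced Products}

For a proper filter $\cu F$ over a set $I$ and a map $u\colon I\to[0,1]$, let
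$$\limsup_{\cu F}u=\inf_{J\in\cu F}\sup_{i\in J}u(i).$$

\begin{df}
The \emph{pre-reduced product} $\cu P$ of structures $\cu M_i$, $i\in I$,
modulo $\cu F$ has universe $\prod_{i\in I}M_i$. Function and constant
symbols are interpreted coordinatewise, and predicate symbols are
interpreted so that
$$\alpha^{\cu P}(\vec a)=\limsup_{\cu F}\alpha^{\cu M_i}(\vec a(i))$$
for every atomic formula $\alpha$. The \emph{reduced product}
$\prod_{\cu F}\cu M_i$ is the quotient of $\cu P$ that identifies two
elements when no atomic formula with parameters distinguishes them.
\end{df}

The quotient map is onto and preserves the values of atomic formulas, hence
of all formulas. So $\cu P\equiv\prod_{\cu F}\cu M_i$, and we may work with
$\cu P$ throughout. A theory is \emph{preserved under reduced products} if
its class of models is closed under them.

\begin{df}
A \emph{primitive conditional formula} has the form
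\begin{equation}\label{eq-primitive}
\min(B_0(\alpha_0),B_1(1-\alpha_1),\ldots,B_n(1-\alpha_n)),
\end{equation}
where the $\alpha_k$ are atomic and the $B_k$ are non-decreasing unary
connectives. The \emph{conditional formulas} are obtained from these by
$\max$, $\sup$, and $\inf$.
\end{df}

Since the $B_k$ may be constant, we also count $0$ and $1$ as conditional
sentences. This convention matters only when $V$ has no predicate symbols.

By a \emph{clause} we mean a formula
$$\min(\alpha_0\dotminus r_0,\ r_1\dotminus\alpha_1,\ \ldots,\
r_n\dotminus\alpha_n),$$
where $n\ge0$, the $\alpha_k$ are atomic, and the $r_k\in[0,1]$ are dyadic.
The first entry may be omitted, and the empty minimum is $1$. Reading
$r\dotminus\alpha$ as $(1\dotminus\alpha)\dotminus(1-r)$, we regard clauses
as restricted conditional formulas.

The next result is the easy direction of the theorem ([CK1966], [GK]).

\begin{prop}\label{p-easy}
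A conditional sentence that holds in every $\cu M_i$ holds in
$\prod_{\cu F}\cu M_i$.
\end{prop}

\begin{proof}
It is enough to show, by induction on conditional formulas $\varphi$, that
for all tuples $\vec a$ in $\cu P$ and all $r>0$,
$$J:=\{i\in I\colon\varphi^{\cu M_i}(\vec a(i))<r\}\in\cu F
\quad\Longrightarrow\quad\varphi^{\cu P}(\vec a)\le r.$$
This is clear for $0$ and $1$. Let $\varphi$ be as in (\ref{eq-primitive}),
and put $u_k(i)=\alpha_k^{\cu M_i}(\vec a(i))$ and $v_k=\limsup_{\cu F}u_k$.
Suppose that $J\in\cu F$ but $\varphi^{\cu P}(\vec a)>r$. By continuity and
monotonicity there is an $\varepsilon>0$ such that $B_0(t)>r$ whenever
$t>v_0-\varepsilon$, and $B_k(1-t)>r$ whenever $k\ge1$ and
$t<v_k+\varepsilon$. The set of $i\in J$ with $u_k(i)<v_k+\varepsilon$ for
$1\le k\le n$ belongs to $\cu F$, so it contains an $i$ with
$u_0(i)>v_0-\varepsilon$. Then $\varphi^{\cu M_i}(\vec a(i))>r$, contrary to
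$i\in J$.

The steps for $\max$ and $\sup$ hold because $\cu F$ is closed under
supersets. For $\varphi=\inf_y\theta$, choose $b\in\prod_{i\in I}M_i$ with
$\theta^{\cu M_i}(\vec a(i),b(i))<r$ for all $i\in J$, and apply the
inductive hypothesis to $\theta$.
\end{proof}

\section{Independent Families}

In this section $\mu$ is an infinite cardinal, and ${}^I\mu$ denotes the set
of functions from $I$ to $\mu$.

\begin{df}
Let $G\subseteq{}^I\mu$. A \emph{pattern} is a function $p$ into $\mu$ whose
domain is a subset of $G$ of cardinality at most $\mu$. A point $i\in I$
\emph{realizes} $p$ if $g(i)=p(g)$ for all $g\in\dom p$. We call $G$
\emph{independent} if every pattern is realized by some point of $I$.
\end{df}

\begin{lemma}[Engelking and Kar\l owicz {[EK]}]\label{l-independent}
There are a set $I$ and an independent $G\subseteq{}^I\mu$ such that
$|G|=|{}^I\mu|>2^\mu$.
\end{lemma}

\begin{proof}
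Let $\lambda=2^\mu$. Let $I$ be the set of pairs $(s,t)$ where
$s\subseteq\lambda$, $|s|\le\mu$, and $t$ is a function into $\mu$ whose
domain consists of at most $\mu$ subsets of $s$. Since
$\lambda^\mu=\lambda$, we have $|I|=\lambda$. For $A\subseteq\lambda$, let
$g_A(s,t)$ be $t(A\cap s)$ if this is defined, and $0$ otherwise.

Suppose values $q(A)<\mu$ are assigned to at most $\mu$ sets
$A\subseteq\lambda$. Form $s$ by choosing a point from the symmetric
difference of each two of these sets. Their traces $A\cap s$ are distinct,
so we may define $t(A\cap s)=q(A)$. Then $g_A(s,t)=q(A)$ for each of them.
It follows that the functions $g_A$ are distinct and that
$G=\{g_A\colon A\subseteq\lambda\}$ is independent. Finally,
$|G|=2^\lambda=|{}^I\mu|$.
\end{proof}

Fix such $I$ and $G$. A pattern \emph{avoids} a set $E$ if its domain is
disjoint from $E$.

\begin{df}
A set $X\subseteq I$ is \emph{large} if there is an $E\subseteq G$ with
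$|E|\le\mu$ such that every pattern avoiding $E$ is realized by a point of
$X$. We call $E$ an \emph{exceptional set} for $X$.
\end{df}

The set $I$ is large, the empty set is not, and supersets of large sets are
large.

\begin{lemma}\label{l-large}
\leavevmode
\begin{itemize}
\item[(i)] If $\bigcup_{\gamma<\mu}X_\gamma$ is large, then some $X_\gamma$
is large.
\item[(ii)] If $X$ is large with exceptional set $E$, then
$\{i\in X\colon g(i)=\gamma\}$ is large for all $g\in G\setminus E$ and
$\gamma<\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Let $E$ be exceptional for the union, and suppose that no $X_\gamma$ is
large. Recursively choose a pattern $p_\gamma$ that avoids
$E\cup\bigcup_{\beta<\gamma}\dom p_\beta$ and is not realized in $X_\gamma$.
Then $\bigcup_{\gamma<\mu}p_\gamma$ is a pattern that avoids $E$ and is
realized in no $X_\gamma$, a contradiction.

(ii): If $p$ avoids $E\cup\{g\}$, then $p\cup\{(g,\gamma)\}$ is a pattern
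avoiding $E$, and so is realized in $X$. Thus $E\cup\{g\}$ is exceptional
for the set in question.
\end{proof}

\section{The Henkin Construction}

Our goal is the following result, which is Theorem 5.1 of [GK].

\begin{thm}\label{t-main}
For every theory $T$, the following are equivalent.
\begin{itemize}
\item[(i)] Some set of conditional sentences is equivalent to $T$.
\item[(ii)] Some set of restricted conditional sentences is equivalent to $T$.
\item[(iii)] Every reduced product of models of $T$ is a model of $T$.
\end{itemize}
\end{thm}

For a class $\cu K$ of $V$-structures, let $\Cond(\cu K)$ be the set of
restricted conditional $V$-sentences that hold in every member of $\cu K$. We
will deduce Theorem \ref{t-main} from the next statement.

\begin{thm}\label{t-represent}
Every model $\cu N$ of $\Cond(\cu K)$ is elementarily equivalent to a reduced
product of members of $\cu K$.
\end{thm}

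Fix $\cu K$ and $\cu N\models\Cond(\cu K)$. The class $\cu K$ is non-empty,
because the sentence $1$ fails in $\cu N$.

We first choose the factors. For each restricted conditional sentence outside
$\Cond(\cu K)$, pick a member of $\cu K$ in which it fails. For a
sufficiently large infinite $\mu\ge|V|$, these structures have cardinality
at most $\mu$ and can be listed, with repetitions, as
$\langle\cu A_\gamma\colon\gamma<\mu\rangle$. Take $I$ and $G$ from Lemma
\ref{l-independent}, fix any $f\in G$, and put
$$\cu M_i=\cu A_{f(i)}\qquad(i\in I).$$

We treat $C={}^I\mu$ as a set of new constant symbols, so that
$G\subseteq C$. For each $i$, choose a surjection $e_i\colon\mu\to M_i$ and
expand $\cu M_i$ to $V\cup C$ by setting $c^{\cu M_i}=e_i(c(i))$. Then every
element of $\prod_{i\in I}M_i$ equals
$\langle c^{\cu M_i}\colon i\in I\rangle$ for some $c\in C$.

Say that a $(V\cup C)$-sentence holds \emph{almost everywhere} if the set of
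$i$ such that it fails in $\cu M_i$ is not large.

\begin{lemma}\label{l-rules}
Let $\varphi(y)$ be a $(V\cup C)$-formula.
\begin{itemize}
\item[(i)] If $c\in C$ and $\varphi(c)$ holds almost everywhere, then so does
$\inf_y\varphi$.
\item[(ii)] There is a set $E_\varphi\subseteq G$ of cardinality at most
$\mu$ such that, if $g\in G\setminus E_\varphi$ and $\varphi(g)$ holds almost
everywhere, then so does $\sup_y\varphi$.
\item[(iii)] A restricted conditional $V$-sentence that holds almost
everywhere holds in $\cu N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Wherever $\inf_y\varphi$ fails, so does $\varphi(c)$.

(ii): If $\sup_y\varphi$ holds almost everywhere, take $E_\varphi=\emptyset$.
Otherwise the set where it fails is large. That set is the union of the sets
$$X_\gamma=\{i\in I\colon\varphi^{\cu M_i}(e_i(\gamma))>0\},\qquad\gamma<\mu.$$
By Lemma \ref{l-large} (i), some $X_\gamma$ is large. Let $E_\varphi$ be
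exceptional for it. For $g\in G\setminus E_\varphi$, the sentence
$\varphi(g)$ fails throughout $\{i\in X_\gamma\colon g(i)=\gamma\}$, which is
large by Lemma \ref{l-large} (ii). So $\varphi(g)$ does not hold almost
everywhere.

(iii): If the sentence fails in $\cu N$, it lies outside $\Cond(\cu K)$, and
so fails in some $\cu A_\gamma$. It then fails throughout
$\{i\in I\colon f(i)=\gamma\}$, which is large by Lemma \ref{l-large} (ii)
with $X=I$ and $E=\emptyset$.
\end{proof}

We next choose the witnesses. Let $\kappa=|C|=|G|$. Since $\kappa>2^\mu$, we
can enumerate as
$\langle(\theta_\xi(y),\varepsilon_\xi)\colon\xi<\kappa\rangle$ all pairs
consisting of a $(V\cup C)$-formula with at most one free variable and a
rational in $(0,1]$. We make a list of constants from $C$, without
repetitions. At stage $\xi$, first append the constants of $C$ that occur in
$\theta_\xi$ and are not yet listed, and let $C_\xi$ be the set of all
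constants listed so far. Then append some $g_\xi\in G\setminus C_\xi$ such
that
\begin{equation}\label{eq-fresh}
g_\xi\notin E_\varphi\quad\mbox{for every restricted $(V\cup C_\xi)$-formula }
\varphi(y).
\end{equation}
Each stage adds finitely many constants, so at most $\mu+|\xi|<\kappa$
members of $G$ are excluded, and $g_\xi$ exists. Every constant of $C$ that
occurs in a sentence is eventually listed, because sentences are among the
$\theta_\xi$.

The \emph{Henkin axiom} $H_\xi$ is the sentence
$(\theta_\xi(g_\xi)\dotminus\inf_y\theta_\xi)\dotminus\varepsilon_\xi$. It
says that
$$\theta_\xi(g_\xi)\le\inf_y\theta_\xi(y)+\varepsilon_\xi.$$
Let $\Delta$ be the set of variable-free $(V\cup C)$-clauses that hold in
$\cu M_i$ for \emph{every} $i\in I$.

\begin{lemma}\label{l-consistent}
The theory $\Th(\cu N)\cup\{H_\xi\colon\xi<\kappa\}\cup\Delta$ has a model.
\end{lemma}

\begin{proof}
Let $\psi$ be the maximum of finitely many members of $\Delta$ (the empty
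maximum is $0$), let $Z\subseteq\kappa$ be finite, and let $\delta>0$. We
will expand $\cu N$ to $V\cup C$ so that $H_\xi$ holds for all $\xi\in Z$ and
$\psi$ has value less than $\delta$. This suffices by compactness, since
$\Delta$ is equivalent to
$\{\sigma\dotminus2^{-n}\colon\sigma\in\Delta,\ n\in\mathbb N\}$.

Let $c_1,\ldots,c_m$ be, in the order of our list, the witnesses $g_\xi$ for
$\xi\in Z$ together with the constants of $C$ that occur in $\psi$ or in some
$\theta_\xi$ with $\xi\in Z$. Write $\psi=\psi_m(c_1,\ldots,c_m)$, where
$\psi_m(x_1,\ldots,x_m)$ is a $V$-formula. For $j=m,\ldots,1$ put
$$\psi_{j-1}(x_1,\ldots,x_{j-1})=
\begin{cases}
\sup_{x_j}\psi_j&\mbox{if $c_j=g_\xi$ for some $\xi\in Z$,}\\
\inf_{x_j}\psi_j&\mbox{otherwise.}
\end{cases}$$
Each $\psi_j$ is a restricted conditional $V$-formula.

By downward induction on $j$, the sentence $\psi_j(c_1,\ldots,c_j)$ holds
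almost everywhere. For $j=m$ it holds in every $\cu M_i$. An $\inf$ step is
Lemma \ref{l-rules} (i). At a $\sup$ step we have $c_j=g_\xi$ and
$c_1,\ldots,c_{j-1}\in C_\xi$, so by (\ref{eq-fresh}) we may apply Lemma
\ref{l-rules} (ii) to the formula $\psi_j(c_1,\ldots,c_{j-1},x_j)$. Thus
$\psi_0$ holds almost everywhere, and Lemma \ref{l-rules} (iii) gives
$\psi_0^{\cu N}=0<\delta$.

Now go upward, choosing $b_1,\ldots,b_m\in N$ so that
$$\psi_j^{\cu N}(b_1,\ldots,b_j)<\delta,$$
and interpreting $c_j$ by $b_j$. At an $\inf$ step, the inequality for $j-1$
provides a suitable $b_j$. At a $\sup$ step, with $c_j=g_\xi$, it shows that
every $b_j\in N$ is suitable. The new constants in $\theta_\xi$ precede
$g_\xi$ in the list, so they have already been interpreted. We can therefore
take a $b_j$ at which $\theta_\xi$ is within $\varepsilon_\xi$ of its infimum,
and this makes $H_\xi$ hold. Interpreting the rest of $C$ arbitrarily gives
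the required expansion.
\end{proof}

Let $\cu N'$ be a model of the theory in Lemma \ref{l-consistent}.

\begin{lemma}\label{l-filter}
There is a proper filter $\cu F$ over $I$ such that
$\alpha^{\cu N'}=\limsup_{\cu F}\alpha^{\cu M_i}$ for every atomic
$(V\cup C)$-sentence $\alpha$.
\end{lemma}

\begin{proof}
Call a set \emph{basic} if it has the form
$$J=\{i\in I\colon\alpha_k^{\cu M_i}<r_k\mbox{ for }1\le k\le n\},$$
where $n\ge0$, the $\alpha_k$ are atomic sentences, the $r_k\in[0,1]$ are
dyadic, and $\alpha_k^{\cu N'}<r_k$ for each $k$. The associated clause
$$\rho=\min(r_1\dotminus\alpha_1,\ldots,r_n\dotminus\alpha_n)$$
fails in $\cu N'$ and holds in $\cu M_i$ for all $i\notin J$. Since
$\cu N'\models\Delta$, we have $\rho\notin\Delta$, so $J\ne\emptyset$. The
basic sets are closed under finite intersections, so their supersets form a
proper filter $\cu F$.

Let $\alpha$ be an atomic sentence, let $v=\limsup_{\cu F}\alpha^{\cu M_i}$,
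and let $r\in[0,1]$ be dyadic. If $\alpha^{\cu N'}<r$, then
$\{i\colon\alpha^{\cu M_i}<r\}$ is basic, so $v\le r$. If $v<r$, then
$\alpha^{\cu M_i}<r$ throughout some basic set $J$. With $\rho$ associated to
$J$, the clause $\min(\alpha\dotminus r,\rho)$ holds in every $\cu M_i$, and
hence in $\cu N'$. As $\rho$ fails in $\cu N'$, we get
$\alpha^{\cu N'}\le r$. So no dyadic rational lies strictly between
$\alpha^{\cu N'}$ and $v$, and the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-represent}]
Let $\cu P$ be the pre-reduced product of the expanded structures $\cu M_i$
modulo the filter $\cu F$ of Lemma \ref{l-filter}. By that lemma, $\cu P$ and
$\cu N'$ give the same value to each atomic sentence. Moreover, for
$\cu B=\cu P$ and for $\cu B=\cu N'$, every $(V\cup C)$-formula $\theta(y)$
satisfies
$$(\inf_y\theta)^{\cu B}=\inf_{c\in C}\theta(c)^{\cu B}.$$
For $\cu P$ this is because every element is named by a constant, and for
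$\cu N'$ it follows from the Henkin axioms. Applying it to $1-\theta$ gives
the same equation for $\sup$. By induction on the number of connectives and
quantifiers, every $(V\cup C)$-sentence has the same value in $\cu P$ and
$\cu N'$. Since $\cu N'\models\Th(\cu N)$, forgetting the new constants gives
$\cu N\equiv\prod_{\cu F}\cu M_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{p-easy}.
Assume (iii), and let $\cu K$ be the class of models of $T$. Then
$T\models\Cond(\cu K)$. By Theorem \ref{t-represent}, each model of
$\Cond(\cu K)$ is elementarily equivalent to a reduced product of models of
$T$, and so is a model of $T$. Hence $T$ is equivalent to $\Cond(\cu K)$.
\end{proof}

\section{Further Consequences}

Theorem 4.2 and Corollary 4.3 of [GK] are relative versions of the
preservation theorem, proved there from an instance of the generalized
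continuum hypothesis. Question 4.4 of [GK] asks whether they hold in ZFC.
Corollaries \ref{c-relative} and \ref{c-metric} show that they do.

\begin{cor}\label{c-relative}
For all theories $S$ and $T$, the following are equivalent.
\begin{itemize}
\item[(i)] Some set of conditional sentences is $S$-equivalent to $T$.
\item[(ii)] Some set of restricted conditional sentences is $S$-equivalent
to $T$.
\item[(iii)] Every reduced product of models of $S\cup T$ that satisfies $S$
also satisfies $T$.
\end{itemize}
\end{cor}

\begin{proof}
Again (ii) implies (i), and (i) implies (iii) by Proposition \ref{p-easy}.
Assume (iii), and let $\cu K$ be the class of models of $S\cup T$, so that
$S\cup T\models\Cond(\cu K)$. By Theorem \ref{t-represent}, a model $\cu N$
of $S\cup\Cond(\cu K)$ is elementarily equivalent to a reduced product of
members of $\cu K$. That product satisfies $S$, hence $T$. So
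$\cu N\models T$.
\end{proof}

For one sentence, countably many conditional sentences are enough.

\begin{cor}\label{c-single}
The conditions of Corollary \ref{c-relative} hold for $T=\{\varphi\}$ if and
only if there are restricted conditional sentences $\psi_n$,
$n\in\mathbb N$, such that $S\cup\{\varphi\}\models\psi_n$ and
$S\cup\{\psi_n\}\models\varphi\dotminus2^{-n}$.
\end{cor}

\begin{proof}
Such sentences form a set that is $S$-equivalent to $\{\varphi\}$.
Conversely, let $U$ be a set of restricted conditional sentences that is
$S$-equivalent to $\{\varphi\}$. Then $S\cup U\cup\{2^{-n}\dotminus\varphi\}$
has no model. By compactness, this remains so with $U$ replaced by some
finite subset $U_n$. Take $\psi_n=\max U_n$.
\end{proof}

We turn to metric structures for a metric signature $L$. Recall that every
pre-metric structure is elementarily equivalent to a metric structure, namely
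its completion [BBHU], and that reduced products of metric structures are
metric structures [Lo].

\begin{cor}\label{c-metric}
Suppose that every model of $S\cup T$ is a pre-metric structure for $L$. Then
Corollary \ref{c-relative} remains true when the factors in (iii) are
required to be metric structures for $L$.
\end{cor}

\begin{proof}
Let $\cu K$ be the class of metric models of $S\cup T$. Passing to
completions shows that $S\cup T\models\Cond(\cu K)$. The proof of Corollary
\ref{c-relative} now applies to this $\cu K$.
\end{proof}

When $S$ consists of the axioms for pre-metric structures, Corollaries
\ref{c-single} and \ref{c-metric} recover the answer given in [GK] to the
question of Lopes. Our last corollary answers Question 5.19 of [GK]. Its
first order counterpart is due to Galvin [Ga].

\begin{cor}
If $T$ holds in all reduced products of models of $S$, then $S\models U$ and
$U\models T$ for some set $U$ of restricted conditional sentences.
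\end{cor}

\begin{proof}
Let $\cu K$ be the class of models of $S$, take $U=\Cond(\cu K)$, and apply
Theorem \ref{t-represent}.
\end{proof}

\section*{References}

[BBHU] Ita\"\i{} Ben Yaacov, Alexander Berenstein, C. Ward Henson and
Alexander Usvyatsov. Model Theory for Metric Structures. London Math. Soc.
Lecture Note Series 350 (2008), 315--427.

[CK1966] C. C. Chang and H. Jerome Keisler. Continuous Model Theory.
Princeton University Press, 1966.

[EK] Ryszard Engelking and Monika Kar\l owicz. Some Theorems of Set Theory
and Their Topological Consequences. Fund. Math. 57 (1965), 275--285.

[Fr23] Ivory Fronteau. Produits r\'eduits en logique continue. Master's
thesis, 2023.

[Fr24] Ivory Fronteau. Preservation under Reduced Products in Continuous
Logic. arXiv:2405.12720 (2024).

[Ga] Fred Galvin. Horn Sentences. Ann. Math. Logic 1 (1970), 389--422.

[Gh] Saeed Ghasemi. Reduced Products of Metric Structures: A Metric
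Feferman--Vaught Theorem. J. Symbolic Logic 81 (2016), 856--875.

[GK] Isaac Goldbring and H. Jerome Keisler. Continuous Sentences Preserved
Under Reduced Products. J. Symbolic Logic 87 (2022). Numbered references are
to arXiv:1905.10673.

[He] Leon Henkin. The Completeness of the First-Order Functional Calculus.
J. Symbolic Logic 14 (1949), 159--166.

[Ke] H. Jerome Keisler. Model Theory for Real-valued Structures. In Beyond
First Order Model Theory, Volume II, edited by Jos\'e Iovino, CRC Press, 2023.

[Ke65] H. Jerome Keisler. Reduced Products and Horn Classes. Trans. Amer.
Math. Soc. 117 (1965), 307--328.

[Lo] Vinicius Cif\'u Lopes. Reduced Products and Sheaves of Metric
Structures. Math. Log. Quart. 59 (2013), 219--229.

[Ma] Richard Mansfield. Horn Classes and Reduced Direct Products. Trans.
Amer. Math. Soc. 172 (1972), 279--286.

[Sh] Saharon Shelah. Every Two Elementarily Equivalent Models Have Isomorphic
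Ultrapowers. Israel J. Math. 10 (1971), 224--233.

\end{document}
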